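\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Existence of exact gravitational and electromagnetic geons\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A geon is a wave of gravitational or electromagnetic radiation that is held together by its own gravity. We construct exact geons in $3+1$ dimensions with zero cosmological constant. The gravitational geons are real-analytic, geodesically complete, globally hyperbolic vacuum spacetimes which are periodic in time and nowhere stationary. The electromagnetic geons have a static metric and an oscillating, source-free Maxwell field. Both are invariant along one spatial direction, periodically modulated around it, and exponentially localized in the transverse direction. They are not asymptotically Minkowskian: space has a cylindrical end, on which the metric tends to a flat Rindler metric. We obtain one geon of each kind for every angular wave number by maximizing a conserved charge subject to the Hamiltonian constraint.
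\end{abstract}

\section{The Einstein equations with a translation symmetry}

Radiation carries energy, and so it attracts itself. Wheeler proposed in 1955 that this attraction could confine a standing electromagnetic wave, and he called the resulting object a geon, \cite{Wheeler}. Ernst studied linear and toroidal versions, \cite{Ernst57}, and Brill and Hartle replaced the light by gravitational waves, \cite{BH}. These works solve equations that have been averaged over the oscillations of the wave. The consistency of the averaging was disputed in \cite{CFP} and defended in \cite{AB}, where the averaged equations are solved rigorously. Geons have also been modeled by static shells of massless particles, \cite{AFT}; see \cite{HL} for the relation between such matter and high-frequency vacuum solutions.

For the exact equations the main results are negative. A regular, asymptotically flat vacuum spacetime that is periodic in time is stationary near infinity, \cite{GS,BST,AS}. The Maxwell field of an asymptotically flat stationary electrovacuum is itself stationary, \cite{Tod,CNTV}. Spatially closed spacetimes are treated in \cite{Galloway}, and a complete, chronological, stationary vacuum spacetime is flat, whatever its asymptotics, \cite{Anderson}. The known exact examples lack either confinement or oscillation. The standing waves of Einstein and Rosen, Chandrasekhar, and Halilsoy, \cite{ER,Chandra,Halilsoy}, decay only like a Bessel function and are sustained by radiation coming in from infinity. Periodic plane waves are neither localized nor globally hyperbolic, \cite{Penrose}. Melvin's flux tube, \cite{Melvin}, carries a time-independent field. Perturbative and numerical geons are known when a negative cosmological constant supplies a reflecting boundary, \cite{DHS,MFGF}. To our knowledge it has remained open whether the four-dimensional vacuum equations, with no cosmological constant, have any complete, globally hyperbolic solution describing a localized wave that oscillates periodically forever. The same is true of Wheeler's standing light wave. We show that both exist.

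We consider spacetimes with a spacelike Killing field $\partial_z$, for which the Einstein--Maxwell equations reduce to three dimensions. Give $(0,\infty)\times\R\times\C$, with coordinates $(Y,X,\psi)$, the complex hyperbolic metric
\begin{equation}\label{e:target}
\bk=\frac{dY^2+\varpi^2}{Y^2}+\frac{4|d\psi|^2}{Y},\qquad \varpi=dX-2\Im(\bar\psi\,d\psi).
\end{equation}
We use the following classical fact; see \cite{Ernst68,Mon86,Mon90}. Let $\bg_3$ be a Lorentzian metric on $\R^3$, with Hodge star $*$. Let $\Phi=(Y,X,\psi)$ be a wave map and $A$ a one-form such that
\begin{equation}\label{e:EWM}
\Ric(\bg_3)=\tfrac12\Phi^*\bk,\qquad dA=Y^{-2}*\varpi .
\end{equation}
Then the pair
\begin{equation}\label{e:lift}
\bg=Y^{-1}\bg_3+Y(dz+A)^2,\qquad F=\Re\big(d\psi\wedge(dz+A)-iY^{-1}*d\psi\big)
\end{equation}
solves the source-free Einstein--Maxwell equations
\[
dF=d*_{\bg}F=0,\qquad \Ric_{ab}=2F_{ac}F_b{}^c-\tfrac12F_{cd}F^{cd}\,\bg_{ab}.
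\]
The surface $\psi=0$ is a totally geodesic hyperbolic plane of curvature $-1$, and maps into it give vacuum solutions.

Take a totally geodesic plane of curvature $-1$ in the target, with polar coordinates $(\chi,\vartheta)$ and metric $d\chi^2+\sinh^2\chi\,d\vartheta^2$, where $\chi$ may have either sign. We look for a static metric and a rigidly rotating wave map,
\[
\bg_3=-N^2dt^2+g,\qquad \vartheta=t,
\]
in which the Riemannian metric $g$, the lapse $N>0$ and the profile $\chi$ are defined on $\R^2$. Let $K$ be the Gauss curvature of $g$. The wave map equation and the first equation of \eqref{e:EWM} become the \emph{reduced system}
\begin{equation}\label{e:red}
\begin{cases}
\displaystyle \Delta_gN=\frac{\sinh^2\chi}{2N},\\[2mm]
\displaystyle \dv_g(N\,d\chi)+\frac{\sinh\chi\cosh\chi}{N}=0,\\[2mm]
\displaystyle Kg-N^{-1}\operatorname{Hess}_gN=\tfrac12\,d\chi\otimes d\chi .
\end{cases}
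\end{equation}
Rotation in the target is the device behind boson stars, \cite{Kaup}, and behind the cylindrical waves of \cite{Chandra}; see \cite{BS21} for a recent scalar analogue in $2+1$ dimensions. The waves in the last two works are rotationally symmetric and are not confined. We require instead that $\chi$ alternate in sign around the origin, like $\sin my$ in the polar angle $y$. If the wave is strong enough to close the plane up into a cylinder, this modulation acts as a mass, while the growing lapse shifts the frequency below that mass. The wave is then trapped.

To find such a state we maximize the charge associated with the rotation, over all data that satisfy the Hamiltonian constraint and have a fixed circumference at infinity. The lapse is the Lagrange multiplier of the constraint, as in the variational descriptions of stationary solutions in \cite{SW,Bartnik}. To obtain compactness we relax the constraint to an inequality between measures. The central step is to prove that the multiplier is strictly positive, which removes the relaxation. The remaining Einstein equations then follow from Liouville's theorem for a Hopf differential. The argument uses no small parameter. We now state the results.

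\subsection{Gravitational geons}

We identify $\R^2$ with $\C$, write $w=e^{x+iy}$ for $w\neq0$, and denote the Hodge star of $g$ by $\star$. Rotation in the plane $\psi=0$ leads to the metric
\begin{equation}\label{e:vac}
\bg=P\,(-N^2dt^2+g)+P^{-1}\big(dz+\star(2\,dN+N\cos t\,d\chi)\big)^2,\qquad P=\cosh\chi-\sinh\chi\cos t,
\end{equation}
on $\R^4=\R_t\times\C\times\R_z$.

\begin{Theorem}[existence of gravitational geons]\label{t:vac}
For every integer $m\geq1$ the reduced system \eqref{e:red} has a real-analytic solution on $\C$ for which $\chi$ has the same sign and the same zeros as $\sin my$. Away from the origin $g=e^{2\lambda}(dx^2+dy^2)$, and there are constants $a>0$ and $b$ such that
\begin{equation}\label{e:decay}
\chi,\quad\lambda,\quad N-ax-b\quad\text{and all their derivatives are } O(e^{-x/2})\text{ as }x\to+\infty .
\end{equation}
The metric \eqref{e:vac} has the following properties.
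\begin{enumerate}
\item[(i)] It is real-analytic, Ricci-flat, geodesically complete and globally hyperbolic.
\item[(ii)] The map $t\mapsto t+2\pi$ is an isometry that sends each point into its chronological future.
\item[(iii)] As $x\to+\infty$, uniformly in $(t,y,z)$, it differs from the flat metric
\begin{equation}\label{e:flat}
\bg_\infty=-(ax+b)^2dt^2+dx^2+dy^2+(dz+2a\,dy)^2
\end{equation}
by $O(e^{-x/3})$, together with all derivatives, in the orthonormal frame determined by \eqref{e:flat}. In particular its curvature decays exponentially.
\item[(iv)] Every Killing field on a connected open set is a constant multiple of $\partial_z$. In particular no open set is stationary or flat.
\end{enumerate}
Metrics with different $m$ are not isometric, even after rescaling.
\end{Theorem}

The coordinate $z$ may be taken periodic. The time slices are then solid tori with a single end, and the curvature decays exponentially in the only noncompact direction.

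\subsection{Electromagnetic geons}

The target \eqref{e:target} contains a second plane of curvature $-1$ whose rotations are duality rotations of the Maxwell field. The same solutions of \eqref{e:red} therefore give geons of the kind that Wheeler considered, with a static metric and an oscillating field.

\begin{Theorem}[existence of electromagnetic geons]\label{t:em}
Let $(g,N,\chi)$ be one of the solutions of Theorem~\ref{t:vac}. Set $\psi=e^{it}\tanh(\chi/2)$ and
\begin{equation}\label{e:em}
\begin{aligned}
\bg&=\cosh^2(\chi/2)\,(-N^2dt^2+g)+\cosh^{-2}(\chi/2)\,(dz+\star dN)^2,\\
F&=\Re\big(d\psi\wedge(dz+\star dN)-i\cosh^2(\chi/2)*d\psi\big).
\end{aligned}
\end{equation}
Then $(\bg,F)$ is a real-analytic solution of the source-free Einstein--Maxwell equations on $\R^4$. The metric is static, geodesically complete and globally hyperbolic. The field $F$ is nonzero and $2\pi$-periodic in $t$, and, for a suitable orientation,
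\[
\mathcal L_{\partial_t}F=*_{\bg}F .
\]
As $x\to+\infty$, the field and the curvature are $O(e^{-x/3})$ in the frame of the static observers.
\end{Theorem}

Thus the inheritance theorem of \cite{CNTV} fails without asymptotic flatness, even for complete static spacetimes with an exponentially localized field.

\subsection{Thin shells and the shape of the end}

The measure $\mu=\frac1{2\pi}K\,\vol_g$ describes the distribution of the energy of the wave. For our solutions it has total mass one. When $m$ is large it concentrates in a thin shell, as it does in the averaged theory of \cite{Wheeler,BH}.

\begin{Proposition}[high-frequency limit]\label{p:shell}
As $m\to\infty$, the solutions constructed below satisfy, after a translation in $x$,
\[
ma=1+O(m^{-2/3}),\qquad \int\min(|x|,1)\,d\mu=O(m^{-2/3}),\qquad \lambda\to\min(x,0)\ \text{ in }L^1_\loc .
\]
\end{Proposition}

The limiting surface is a flat unit disc attached to a half-cylinder, with the radiation concentrated on the seam.

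Our geons are not asymptotically Minkowskian, so they do not conflict with \cite{AS,CNTV}. The metric \eqref{e:flat} is the product of a Rindler wedge and a flat cylinder, and the period map acts on it as a boost. The total curvature of $g$ is $2\pi$. This is the supremum of the deficit angle, that is, of the energy per unit length, \cite{AV}, over the asymptotically conical data for which global existence is studied in \cite{AGS}.

The cylindrical end is forced by \eqref{e:red}. Suppose that a solution with $\chi\not\equiv0$ has $\nabla\lambda\to(\alpha,0)$ and $\nabla N\to(a,0)$ as $x\to+\infty$, while $\nabla^2N$ and $N|\nabla\chi|^2$ tend to zero. The first equation gives $a>0$, and the trace-free part of the third gives $a\alpha=0$. Hence the end cannot be a cone of positive opening angle. We make no claim about stability.

\section{Construction of the gravitational geon}\label{s:2}

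This section proves Theorem~\ref{t:vac}. In Section~\ref{ss:21} we set up the variational problem, and in Section~\ref{ss:22} we find a maximizer. In Section~\ref{ss:23} we construct the lapse and prove that it is positive. Section~\ref{ss:24} shows that the maximizer is analytic, decays, and solves \eqref{e:red}. The four-dimensional spacetime is studied in Section~\ref{ss:25}. Two direct calculations are postponed to the Appendix.

\subsection{The charge functional}\label{ss:21}

We work on the cylinder $Z=\R\times(\R/2\pi\Z)$, with coordinate $\zeta=x+iy$, and set $B_j=\{j<x<j+1\}$ for $j\in\Z$. Unless indicated otherwise, derivatives and integrals refer to the flat metric of $Z$. We write $x_\pm=\max(\pm x,0)$.

Fix $m\geq1$. We call a function \emph{odd} if it changes sign under each of the maps $y\mapsto-y$ and $y\mapsto y+\pi/m$, and \emph{invariant} if it is preserved by both. An odd function in $H^1(Z)$ has zero trace on the lines $\sin my=0$ and zero mean on the circles $x=\text{const}$. Hence, for almost every $x$,
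\begin{equation}\label{e:poinc}
\int\chi^2\,dy\leq\int\chi_y^2\,dy .
\end{equation}

A triple $(\chi,f,\mu)$ is \emph{admissible} if $\chi\in H^1(Z)$ and $f\in L^2(Z)$ are odd, and $\mu$ is an invariant Borel measure with
\begin{equation}\label{e:adm}
\nu:=\mu-\frac1{8\pi}\big(|\nabla\chi|^2+f^2\big)\,dx\,dy\geq0,\qquad \mu(Z)\leq1,\qquad\int x_+\,d\mu<\infty .
\end{equation}
The function
\[
G(\zeta)=-\log|1-e^{-\zeta}|=\min(x,0)+G_0(\zeta),\qquad G_0(\zeta)=-\log|1-e^{-|x|+iy}|,
\]
satisfies $-\Delta G=2\pi\delta_0$. The kernel $G_0$ is even, is at least $-\log2$, and equals $-\log|\zeta|+O(1)$ near $0$. It lies in $W^{1,1}(Z)$, and both $G_0$ and $\nabla G_0$ are $O(e^{-|x|})$ for $|x|\geq1$. We define
\begin{equation}\label{e:lambda}
\lambda=G*\mu=\ell+\tl,\qquad \ell(x)=-\int(x'-x)_+\,d\mu(\zeta'),\qquad\tl=G_0*\mu .
\end{equation}
Then $-\Delta\lambda=2\pi\mu$, and $\ell$ is nonpositive, nondecreasing and $1$-Lipschitz. Finally we set
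\[
h=e^\lambda\sinh\chi,\qquad\rho=fh,\qquad Q(\chi,f,\mu)=\int_Z\rho .
\]
In geometric terms, $e^{-\lambda}f$ is the normal velocity of the wave map and $Q$ is its charge. When $\nu=0$, the equation $-\Delta\lambda=2\pi\mu$ is the Hamiltonian constraint. The choice of $G$ fixes the circumference at infinity.

\begin{Lemma}\label{l:est}
The following estimates hold with constants independent of $j$ and $m$.
\begin{enumerate}
\item[(i)] If $\sigma$ is a positive measure on $Z$ and $p\,\sigma(Z)\leq3/2$, then $\int_{B_j}e^{p|G_0|*\sigma}\leq C$.
\item[(ii)] For an admissible triple and $r<\infty$,
\[
\|e^{\tl}\|_{L^{7/2}(B_j)}\leq C,\qquad\|\sinh\chi\|_{L^r(B_j)}\leq C_r\,\mu(B_j)^{1/2},\qquad\|e^{\tl}\sinh\chi\|_{L^3(B_j)}\leq C\mu(B_j)^{1/2}.
\]
Consequently
\begin{equation}\label{e:rho}
\|h\|_{L^3(B_j)}\leq Ce^{\ell(j)}\mu(B_j)^{1/2},\qquad
\|\rho\|_{L^1(B_j)}+\|\rho\|_{L^{6/5}(B_j)}\leq C_0\,e^{\ell(j)}\mu(B_j).
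\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We argue as in \cite{BM}. By Jensen's inequality the integrand in (i) is bounded by an average of translates of $e^{3|G_0|/2}$. These have uniformly bounded integrals over $B_j$, which proves (i).

An admissible $\mu$ is invariant under $y\mapsto y+\pi$. In the formula for $\tl$ we may therefore replace $G_0$ by
\[
G_1(\zeta)=\tfrac12\big(G_0(\zeta)+G_0(\zeta+i\pi)\big),
\]
whose two logarithmic singularities have coefficient $\frac12$. Since $\mu(Z)\leq1$, Jensen's inequality gives $e^{p\tl}\leq1+e^{pG_1}*\mu$. For $p<4$ the integral of the right side over $B_j$ is uniformly bounded.

Next, \eqref{e:poinc} and \eqref{e:adm} give $\|\chi\|_{H^1(B_j)}^2\leq16\pi\mu(B_j)\leq16\pi$. By Trudinger's inequality, $e^{|\chi|}$ is uniformly bounded in each $L^r(B_j)$. The bound on $\sinh\chi$ follows from $|\sinh\chi|\leq|\chi|e^{|\chi|}$ and the Sobolev inequality. The remaining bounds follow from H\"older's inequality, with $\frac13=\frac27+\frac1{21}$ and $\frac56=\frac12+\frac13$, and from $\|f\|_{L^2(B_j)}^2\leq8\pi\mu(B_j)$.
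\end{proof}

Let $q$ be the supremum of $Q$ over admissible triples. It is positive, as one sees by taking $f=\chi$ small and compactly supported. By \eqref{e:rho} it is at most $C_0$.

\subsection{Existence of a maximizer}\label{ss:22}

The problem is invariant under translations in $x$. In the language of \cite{Lions}, we must exclude vanishing and dichotomy. The factor $e^{\ell}$ in \eqref{e:rho} does this once the origin is suitably chosen. Put $\eta=q/(4C_0)$.

\begin{Lemma}\label{l:max}
The supremum $q$ is attained by a triple for which $\chi\sin my\geq0$, $f\sin my\geq0$, and
\begin{equation}\label{e:left}
\ell(x)\leq-\eta x_-\qquad\text{for all }x .
\end{equation}
\end{Lemma}

\begin{proof}
Consider an admissible triple with $Q\geq q/2$. By \eqref{e:rho} we have $\mu(Z)\geq2\eta$, so after a translation
\begin{equation}\label{e:norm}
\mu\{x>0\}\leq\eta\leq\mu\{x\geq0\}.
\end{equation}
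The second inequality implies \eqref{e:left}. Summing \eqref{e:rho} separately over $j\geq0$ and $j<0$ gives $q/2\leq C_0\eta+C_0e^{\ell(0)}$. Hence
\begin{equation}\label{e:moment}
\int x_+\,d\mu=-\ell(0)\leq\log(1/\eta).
\end{equation}
From \eqref{e:rho}, \eqref{e:left} and \eqref{e:moment} we obtain, for positive integers $R$,
\begin{equation}\label{e:tail}
\int_{|x|>R}|\rho|\leq C_0\big(e^{-\eta R}+R^{-1}\log(1/\eta)\big).
\end{equation}

Let $(\chi_n,f_n,\mu_n)$ be a maximizing sequence normalized by \eqref{e:norm}. Replacing $\chi_n$ and $f_n$ by $|\chi_n|\sgn(\sin my)$ and $|f_n|\sgn(\sin my)$ preserves admissibility and does not decrease $Q$. So we may assume the sign conditions. Along a subsequence, $\chi_n\rightharpoonup\chi$ in $H^1$ and almost everywhere, $f_n\rightharpoonup f$ in $L^2$, and $\mu_n\to\mu$ vaguely. By lower semicontinuity the limit is admissible, and it satisfies the sign conditions.

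By \eqref{e:moment} and the Lipschitz bound, we may assume that $\ell_n\to\ell_\infty$ locally uniformly. Lower semicontinuity gives $\ell_\infty\leq\ell$. The functions $\tl_n$ are bounded in $W^{1,1}(Z)$ and converge to $\tl$ as distributions, so we may assume that they converge almost everywhere. Thus $h_n\to e^{\ell_\infty+\tl}\sinh\chi$ almost everywhere. Since $h_n$ is bounded in $L^3_\loc$, it also converges in $L^2_\loc$. Using \eqref{e:tail} and $f\chi\geq0$, we find
\[
q=\lim\int f_nh_n=\int e^{\ell_\infty+\tl}f\sinh\chi\leq Q(\chi,f,\mu).
\]
So the limit is a maximizer. We translate it to satisfy \eqref{e:norm}, which gives \eqref{e:left}.
\end{proof}

\subsection{The lapse as a Lagrange multiplier}\label{ss:23}

From now on $(\chi,f,\mu)$ is the maximizer of Lemma~\ref{l:max}. In particular $\rho\geq0$. Define
\begin{equation}\label{e:W}
W(\zeta)=\int G(\zeta'-\zeta)\rho(\zeta')\,d\zeta'=-\int(x-x')_+\,\rho(\zeta')\,d\zeta'+(G_0*\rho)(\zeta),
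\end{equation}
where $d\zeta'=dx'dy'$. By \eqref{e:rho} and \eqref{e:left}, the norms $\|\rho\|_{L^{6/5}(B_j)}$ are summable and decay exponentially as $j\to-\infty$. Therefore $W$ is continuous and invariant, $-\Delta W=2\pi\rho$, and, uniformly in $y$,
\begin{equation}\label{e:Wlim}
W\to0\quad\text{as }x\to-\infty,\qquad W/x\to-q\quad\text{as }x\to+\infty .
\end{equation}

\begin{Lemma}[Euler--Lagrange equations]\label{l:EL}
There is a constant $\kappa$, equal to zero if $\mu(Z)<1$, such that $N=(\kappa-W)/4\pi$ satisfies $N\geq0$, $\int N\,d\nu=0$, and
\begin{equation}\label{e:EL}
Nf=h,\qquad \Delta N=\tfrac12fh,\qquad\dv(N\nabla\chi)+e^\lambda f\cosh\chi=0
\end{equation}
in the sense of distributions on $Z$.
\end{Lemma}

\begin{proof}
A \emph{variation} is a triple $v=(\dot\chi,\dot f,\dot\nu)$ in which $\dot\chi,\dot f\in C_c^\infty(Z)$ are odd, and $\dot\nu$ is a finite, invariant, compactly supported signed measure with $\dot\nu\geq-\nu$. For $0\leq\tau\leq1$, replace $(\chi,f,\nu)$ by $(\chi,f,\nu)+\tau v$. Then $\mu$ becomes $\mu+\tau\dot\mu+\tau^2\ddot\mu$, where $\dot\mu$ and $\ddot\mu\geq0$ have compact support and
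\[
\dot\mu=\frac1{4\pi}\big(\nabla\chi\cdot\nabla\dot\chi+f\dot f\big)\,dx\,dy+\dot\nu .
\]

We first check that $Q$ is differentiable at $\tau=0$. We have
\[
|G*\dot\mu|+|G*\ddot\mu|\leq S:=C(1+x_-)+|G_0|*(|\dot\mu|+\ddot\mu).
\]
Let $\Omega$ be the union of the supports of $\dot\chi$ and $\dot f$. For $\tau\leq\tau_0$, the $\tau$-derivative of the integrand of $Q$ is bounded by
\[
C(1+S)e^{\tau_0S}\big(\rho+\mathbf 1_\Omega\,e^\lambda(1+|f|)\cosh\chi\big).
\]
When $\tau_0$ is small, Lemma~\ref{l:est}(i) gives $\|(1+S)e^{\tau_0S}\|_{L^6(B_j)}\leq Ce^{\eta j_-}$. By Lemma~\ref{l:est}(ii) and \eqref{e:left}, the bound above is then integrable over $Z$. Dominated convergence and Fubini's theorem show that the derivative of $Q$ at $\tau=0$ is
\[
D(v)=\int e^\lambda\big(f\cosh\chi\,\dot\chi+\sinh\chi\,\dot f\big)+\int W\,d\dot\mu .
\]

Put $M(v)=\dot\mu(Z)$. If $M(v)<0$, or if $\mu(Z)<1$, the perturbed triple is admissible for small $\tau$, and so $D(v)\leq0$. Since $f\neq0$, there is a variation $v_0=(0,\dot f_0,0)$ with $M(v_0)=1$. Set $\kappa=D(v_0)$. If $\mu(Z)<1$, then $D(\pm v_0)\leq0$ and $\kappa=0$. For any variation $v$ and any $\varepsilon>0$, the variation $v-(M(v)+\varepsilon)v_0$ has negative $M$. Letting $\varepsilon\to0$ gives $D(v)\leq\kappa M(v)$, that is,
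\[
\int e^\lambda\big(f\cosh\chi\,\dot\chi+\sinh\chi\,\dot f\big)\leq\int N\big(\nabla\chi\cdot\nabla\dot\chi+f\dot f\big)+4\pi\int N\,d\dot\nu .
\]
Take $\dot\nu=0$ and use both signs of $\dot\chi$ and $\dot f$. This gives the first and third equations of \eqref{e:EL} against odd test functions, which suffices because both equations are odd. The second equation follows from $-\Delta W=2\pi\rho$. Taking $\dot\nu$ to be a symmetrized point mass gives $N\geq0$. Taking $\dot\nu=-\nu|_{\{|x|\leq R\}}$ then gives $\int N\,d\nu=0$.
\end{proof}

So far the maximizer could carry a defect $\nu$ on the zero set of $N$. It could also have lost mass at $x=-\infty$, which would produce a conical point. The next lemma excludes both. We pass to the plane $w=e^\zeta$, in which $x=-\infty$ is the origin. By \eqref{e:Wlim}, $N$ extends continuously to $\C$ with $N(0)=\kappa/4\pi$.

\begin{Lemma}[positivity of the lapse]\label{l:pos}
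We have $N>0$ on all of $\C$. Consequently $\nu=0$ and $\mu(Z)=1$.
\end{Lemma}

\begin{proof}
In this proof derivatives and Lebesgue spaces refer to the $w$-plane. Set $\hat f=f/|w|$ and $\hat h=h/|w|$. Then $\hat f\in L^2(\C)$, and on $\C\setminus\{0\}$
\begin{equation}\label{e:Nplane}
N\hat f=\hat h,\qquad\Delta_wN=\tfrac12\hat f\hat h=\tfrac12\hat f^2N .
\end{equation}
Choose $p\in(2,3]$ with $2-p+p\eta>0$. By \eqref{e:rho} and \eqref{e:left},
\[
\int_{|w|<1}|\hat h|^p\,d^2w=\int_{x<0}e^{(2-p)x}|h|^p\,dx\,dy\leq C\sum_{j<0}e^{(2-p+p\eta)j}<\infty .
\]
Thus $\hat h\in L^p_\loc(\C)$, and $\hat f\hat h\in L^s_\loc(\C)$ for some $s>1$. Since $N$ is bounded near the origin, \eqref{e:Nplane} holds on all of $\C$, and $N\in W^{2,s}_\loc\subset H^1_\loc$.

The potential $\frac12\hat f^2$ is so far only integrable, which is not enough for the Harnack inequality. We improve it by a logarithmic estimate, as in \cite{BP}. For $\varphi\in C_c^\infty(\C)$ and $\varepsilon>0$, testing \eqref{e:Nplane} against $\varphi^2/(N+\varepsilon)$ gives
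\[
\int\varphi^2|\nabla\log(N+\varepsilon)|^2\leq4\int|\nabla\varphi|^2+\int\varphi^2\hat f^2 .
\]
Since $\rho\neq0$, the continuous function $N$ is bounded below by a positive constant on some disc. By the Poincar\'e inequality, $\log(N+\varepsilon)$ is then bounded in $H^1_\loc(\C)$ as $\varepsilon\to0$. Trudinger's inequality and monotone convergence give $1/N\in L^r_\loc(\C)$ for every $r<\infty$.

It follows that $\hat f=\hat h/N$ lies in $L^{p'}_\loc$ for some $p'>2$. The potential $\frac12\hat f^2$ therefore lies in $L^{p'/2}_\loc$, with $p'/2>1$. In two dimensions the Harnack inequality holds for nonnegative weak solutions of $\Delta N=VN$ with such a potential $V$, \cite{Serrin}. Hence $N>0$ everywhere. Now $\int N\,d\nu=0$ gives $\nu=0$, and $\kappa=4\pi N(0)>0$ gives $\mu(Z)=1$.
\end{proof}

We may now eliminate $f=h/N$. On $Z$ we obtain
\begin{equation}\label{e:conf}
\begin{cases}
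\displaystyle\Delta\lambda=-\frac14\Big(|\nabla\chi|^2+\frac{e^{2\lambda}\sinh^2\chi}{N^2}\Big),\\[2mm]
\displaystyle\Delta N=\frac{e^{2\lambda}\sinh^2\chi}{2N},\\[2mm]
\displaystyle\dv(N\nabla\chi)=-\frac{e^{2\lambda}\sinh\chi\cosh\chi}{N}.
\end{cases}
\end{equation}

\subsection{Regularity, decay and the remaining equations}\label{ss:24}

\begin{Lemma}\label{l:reg}
The metric $g=e^{2\lambda}(dx^2+dy^2)$ and the functions $N$ and $\chi$ extend real-analytically to $\C$. Moreover $\chi$ has the same sign and the same zeros as $\sin my$.
\end{Lemma}

\begin{proof}
Regard $\mu$ as a measure on $\C$. Since it has mass one, $g=e^{2u}|dw|^2$ with
\[
u=\lambda-\log|w|=-\int\log|w-w'|\,d\mu(w').
\]
The measure $\mu$ is absolutely continuous, so every point has a neighborhood of arbitrarily small mass. The argument of Lemma~\ref{l:est}(i) then gives $e^u\in L^r_\loc(\C)$ for all $r<\infty$. The Dirichlet integral is conformally invariant and points have zero capacity. Hence $\chi\in H^1_\loc(\C)$, and $e^{|\chi|}$ also lies in every $L^r_\loc(\C)$.

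In the coordinate $w$, the system \eqref{e:conf} keeps its form, with $u$ in place of $\lambda$. All three equations hold across the origin: the first by the formula for $u$, the second by the proof of Lemma~\ref{l:pos}, and the third because its right side is in $L^2_\loc$ and points have zero capacity. Elliptic estimates applied to the second, third and first equations, in that order, give $N,\chi,u\in W^{2,r}_\loc$ for all $r$. Schauder theory then gives smoothness, and analyticity follows from \cite{Morrey}.

In a sector where $\sin my>0$ we have $\chi\geq0$, $\chi\not\equiv0$ and $\dv(N\nabla\chi)\leq0$. The strong maximum principle gives $\chi>0$ there.
\end{proof}

\begin{Lemma}\label{l:decay}
The estimates \eqref{e:decay} hold with $a=q/4\pi$.
\end{Lemma}

\begin{proof}
By \eqref{e:Wlim} and Lemma~\ref{l:pos}, $N$ is comparable to $1+x_+$. For large $j$ we have $\mu\{x>j-1\}\leq1/8$, and the rest of $\mu$ makes a bounded contribution to $\tl$ on $B_j$. By Lemma~\ref{l:est}(i), $e^{\lambda}$ is bounded in $L^{12}(B_j)$. By part (ii), $h\to0$ in $L^6(B_j)$ as $j\to\infty$, and $e^\lambda\cosh\chi$ is bounded there. In particular $\rho=h^2/N$ is bounded in $L^3(B_j)$, and \eqref{e:W} shows that $\nabla N$ is bounded for $x\geq0$.

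In the equation
\[
\Delta\chi+N^{-1}\nabla N\cdot\nabla\chi=-N^{-2}h\,e^\lambda\cosh\chi
\]
the right side tends to zero in $L^3(B_j)$, and $\|\chi\|_{H^1(B_j)}\to0$. Interior estimates show that $\chi$ and $\nabla\chi$ tend to zero uniformly. The density of $\mu$ is then bounded in $L^3(B_j)$, so $\tl$ is bounded for $x\geq0$. We conclude that
\[
\Delta\chi+\beta\cdot\nabla\chi+V\chi=0,\qquad\text{with }\beta=O(x^{-1}),\quad V=O(x^{-2}).
\]
Let $I(x)=\int\chi^2\,dy$. By \eqref{e:poinc}, for large $x$,
\[
I''=2\int\big(|\nabla\chi|^2-\chi\,\beta\cdot\nabla\chi-V\chi^2\big)\,dy\geq\int|\nabla\chi|^2\,dy\geq I .
\]
Since $I\to0$, comparison gives $I=O(e^{-x})$. Interior estimates give $|\chi|+|\nabla\chi|=O(e^{-x/2})$, so $\rho$ and the density of $\mu$ are $O(e^{-x})$. The formulas \eqref{e:lambda} and \eqref{e:W} now give
\[
\lambda=O(xe^{-x}),\qquad N=\frac1{4\pi}\Big(qx+\kappa-\int x'\rho(\zeta')\,d\zeta'\Big)+O(xe^{-x}).
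\]
Interior estimates for \eqref{e:conf} give the bounds on the derivatives.
\end{proof}

\begin{Lemma}\label{l:hopf}
The triple $(g,N,\chi)$ solves the reduced system \eqref{e:red}.
\end{Lemma}

\begin{proof}
Since $K=-e^{-2\lambda}\Delta\lambda$, the system \eqref{e:conf} is equivalent to the first two equations of \eqref{e:red} together with the trace of the third. It remains to show that $\operatorname{Hess}_gN+\frac12N\,d\chi\otimes d\chi$ is a multiple of $g$. The $(2,0)$ part of this tensor is $T\,d\zeta^2$, where
\begin{equation}\label{e:T}
T=N_{\zeta\zeta}-2\lambda_\zeta N_\zeta+\tfrac12N\chi_\zeta^2 .
\end{equation}
In Appendix~\ref{ss:41} we check that \eqref{e:conf} implies $T_{\bar\zeta}=0$. The tensor is smooth on $\C$ and $dw=w\,d\zeta$, so $T$ extends to an entire function of $w$. By Lemma~\ref{l:decay} it tends to zero as $w\to\infty$. Hence $T\equiv0$.
\end{proof}

\subsection{Construction of the spacetime}\label{ss:25}

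The next lemma serves for both kinds of geon.

\begin{Lemma}\label{l:complete}
Let $g$ be a complete metric on $\R^2$, and suppose that $0<c\leq N\leq C(1+\operatorname{dist}_g(0,\cdot))$. Let $P>0$ be a smooth function and $A$ a smooth one-form on $\R^2$, both depending on $t$. Suppose that $P$, $1/P$, $\partial_tP$, $|A|_g$ and $|\partial_tA|_g$ are bounded. Then
\[
\bg=P(-N^2dt^2+g)+P^{-1}(dz+A)^2
\]
is globally hyperbolic and geodesically complete.
\end{Lemma}

\begin{proof}
Parametrize a causal curve by $t$. It satisfies $|\dot w|_g\leq N$ and $|\dot z+A(\dot w)|\leq PN$. By Gr\"onwall's inequality, on a bounded $t$-interval it stays in a compact set and has bounded velocity. So every inextendible causal curve meets every level set of $t$ exactly once.

Now consider a geodesic of any causal type, with affine parameter $s$ and $\bg(\dot\gamma,\dot\gamma)=\epsilon$. Let $(p_t,p,p_z)$ be its momenta, and note that $p_z$ is constant. In the parameter $\tau$ given by $ds=P\,d\tau$, the geodesic is an orbit on the zero level of the Hamiltonian
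\[
H=\tfrac12\big(-N^{-2}p_t^2+|p-p_zA|_g^2+P^2p_z^2-\epsilon P\big).
\]
The relation $H=0$ gives $|p-p_zA|_g\leq C(1+|p_t|)$. Therefore
\[
|dp_t/d\tau|=|\partial_tH|\leq C(1+|p_t|).
\]
On bounded $\tau$-intervals the momenta, and hence the velocities, remain bounded. Since $g$ is complete, the orbit exists for all $\tau$. The parameters $s$ and $\tau$ are comparable, so the geodesic is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vac}]
Lemmas~\ref{l:reg}--\ref{l:hopf} provide the solution of \eqref{e:red}. With $P$ as in \eqref{e:vac}, set
\[
Y=P^{-1},\qquad X=P^{-1}\sinh\chi\sin t,\qquad\psi=0,\qquad A=\star(2\,dN+N\cos t\,d\chi).
\]
Here $(\chi,t)$ are polar coordinates about the point $(X,Y)=(0,1)$ of the upper half-plane. So \eqref{e:red} gives the wave map equation and the first equation of \eqref{e:EWM}. The second is checked in Appendix~\ref{ss:42}. The metric \eqref{e:lift} is then \eqref{e:vac}, which is therefore Ricci-flat. By \eqref{e:decay}, Lemma~\ref{l:complete} applies, and (i) follows. Property (ii) holds because the coefficients are periodic and $\partial_t$ is timelike. Property (iii) follows from \eqref{e:decay}.

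We turn to (iv). On a simply connected analytic manifold, local Killing fields extend globally, \cite{Nomizu,Chrusciel}. So it suffices to consider the Lie algebra $\mathfrak k$ of global Killing fields. These are complete vector fields because $\bg$ is geodesically complete, \cite[Chapter 9]{ONeill}. Write $\xi=\partial_z$, and let $\nabla$ now denote the connection of $\bg$.

First, $\operatorname{ad}_\xi$ is nilpotent on $\mathfrak k$. Indeed, a Killing field $\Xi$ is determined by $(\Xi,\nabla\Xi)$ at any one point, and
\[
[\xi,\Xi]=\nabla_\xi\Xi-\nabla_\Xi\xi,\qquad\nabla[\xi,\Xi]=\mathcal L_\xi\nabla\Xi .
\]
By the Killing identity, the last expression is a sum of contractions of $\nabla\xi\otimes\nabla\Xi$ and of $\operatorname{Riem}\otimes\,\xi\otimes\Xi$. Thus at each point $\operatorname{ad}_\xi$ is the restriction of a linear map on $\R^4\oplus\operatorname{End}(\R^4)$ that is determined by $\xi$, $\nabla\xi$ and the curvature. By (iii), as $x\to+\infty$ this map converges to $(v,B)\mapsto(B\xi,0)$, whose square is zero. Every eigenvalue of $\operatorname{ad}_\xi$ is an eigenvalue of all these maps, and so it is zero.

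Suppose that $\mathfrak k\neq\R\xi$. By nilpotency there is $\Xi\in\mathfrak k\setminus\R\xi$ with $[\Xi,\xi]=\alpha\xi$. Since $Y=\bg(\xi,\xi)$, we get $\Xi Y=2\alpha Y$. The function $Y$ is positive and bounded and $\Xi$ is complete, so $\alpha=0$. Hence $\Xi$ projects to a complete field $\bar\Xi$ on $\R_t\times\C$ that preserves $Y$, $\bg_3$ and $dA$, and therefore also $dX$. The constant $\bar\Xi X$ vanishes because $X$ is bounded. So $\bar\Xi$ is annihilated by
\[
\Phi^*\bk=d\chi^2+\sinh^2\chi\,dt^2 .
\]
Since $\chi\neq0$ on a dense set, $\bar\Xi t=\bar\Xi\chi=0$.

On each time slice, $\bar\Xi$ is thus a Killing field of $g$ that preserves $\chi$. Its flow consists of affine maps of $\C$, and it preserves the set $\{|\chi|\geq\delta\}$, which is compact with nonempty interior for small $\delta>0$. So $\bar\Xi$ either vanishes on the slice or generates the rotations about some point. In the second case all large orbits meet the real axis, where $\chi=0$. Then $\chi$ would have compact support, contrary to Lemma~\ref{l:reg}. Hence $\bar\Xi=0$ and $\Xi=\varphi\xi$ for a function $\varphi$. Killing's equation forces $\varphi$ to be constant, which is a contradiction. This proves (iv).

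Finally, by (iv) a homothety between two of our metrics sends $\xi$ to a multiple of $\xi$. It therefore intertwines the two maps $\Phi$, up to an isometry of the hyperbolic plane. The image of $\Phi$ is a closed disc, and the set of points not mapped to its center has $2m$ components. So the two values of $m$ agree.
\end{proof}

\section{Construction of the electromagnetic geon}\label{s:3}

The electromagnetic geon uses the same solution of \eqref{e:red}. Its construction differs from that of Section~\ref{ss:25} in two respects:
\begin{enumerate}
\item[(i)] the wave map takes values in a different totally geodesic plane;
\item[(ii)] the rotations of that plane fix $Y$ and $\varpi$, so the metric does not oscillate.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:em}]
In terms of the Ernst potential $\mathcal E=Y+|\psi|^2+iX$, the metric \eqref{e:target} is
\[
\bk=Y^{-2}|d\mathcal E-2\bar\psi\,d\psi|^2+4Y^{-1}|d\psi|^2,\qquad Y=\Re\mathcal E-|\psi|^2 .
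\]
It is K\"ahler, with potential $-4\log Y$. The holomorphic involution $(\mathcal E,\psi)\mapsto(1/\mathcal E,\psi/\mathcal E)$ sends $Y$ to $Y/|\mathcal E|^2$, so it is an isometry. Its fixed set $\{\mathcal E=1\}$ is therefore totally geodesic. On this set
\[
X=0,\qquad Y=1-|\psi|^2,\qquad\bk=\frac{4|d\psi|^2}{(1-|\psi|^2)^2}.
\]
This is the Poincar\'e disc, and $\psi=e^{it}\tanh(\chi/2)$ has polar coordinates $(\chi,t)$. So \eqref{e:red} again gives the wave map equation and the first equation of \eqref{e:EWM}. In Appendix~\ref{ss:42} we check that the second holds with $A=\star dN$. Since $Y=\cosh^{-2}(\chi/2)$, the solution \eqref{e:lift} is \eqref{e:em}.

The metric is independent of $t$ and has no mixed terms with $dt$, so it is static. Lemma~\ref{l:complete} applies with $P=\cosh^2(\chi/2)$. The complex form
\[
\mathcal F=d\psi\wedge(dz+A)-iY^{-1}*d\psi
\]
is $e^{it}$ times a form that is independent of $t$. For any one-form $\alpha$ on $\R_t\times\C$ we have
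\[
*_{\bg}\big(\alpha\wedge(dz+A)\big)=Y^{-1}*\alpha,
\]
if the orientation is suitably chosen. Since $*_\bg^2=-1$ on two-forms, $*_\bg\mathcal F=i\mathcal F=\mathcal L_{\partial_t}\mathcal F$. Taking real parts gives the stated identity. The field is nonzero because $\iota_{\partial_z}F=-d\Re\psi$. The decay follows from \eqref{e:decay}, which shows that $\bg$ approaches the flat metric \eqref{e:flat} with $a\,dy$ in place of $2a\,dy$.
\end{proof}

\section{Appendix}

We give the calculations used in Sections~\ref{s:2} and~\ref{s:3}, and then prove Proposition~\ref{p:shell}.

\subsection{The Hopf differential}\label{ss:41}

Put $U=e^{2\lambda}\sinh^2\chi$ and $J=e^{2\lambda}\sinh\chi\cosh\chi$, so that $U_\zeta=2\lambda_\zeta U+2J\chi_\zeta$. The system \eqref{e:conf} reads
\[
\lambda_{\zeta\bar\zeta}=-\frac{\chi_\zeta\chi_{\bar\zeta}}4-\frac{U}{16N^2},\qquad
N_{\zeta\bar\zeta}=\frac U{8N},\qquad
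N\chi_{\zeta\bar\zeta}=-\frac{N_\zeta\chi_{\bar\zeta}+N_{\bar\zeta}\chi_\zeta}2-\frac J{4N}.
\]
The $\bar\zeta$-derivatives of the three terms of \eqref{e:T} are
\begin{align*}
(N_{\zeta\zeta})_{\bar\zeta}&=\frac{\lambda_\zeta U}{4N}+\frac{J\chi_\zeta}{4N}-\frac{UN_\zeta}{8N^2},\\
(-2\lambda_\zeta N_\zeta)_{\bar\zeta}&=\frac{N_\zeta\chi_\zeta\chi_{\bar\zeta}}2+\frac{UN_\zeta}{8N^2}-\frac{\lambda_\zeta U}{4N},\\
(\tfrac12N\chi_\zeta^2)_{\bar\zeta}&=-\frac{N_\zeta\chi_\zeta\chi_{\bar\zeta}}2-\frac{J\chi_\zeta}{4N}.
\end{align*}
Their sum is zero.

\subsection{The connection forms}\label{ss:42}

Orient $\bg_3$ by $N\,dt\wedge\vol_g$, and use the convention $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\vol$. Then $*dt=-N^{-1}\vol_g$, and $*\alpha=-N\,dt\wedge\star\alpha$ for spatial one-forms $\alpha$.

In the vacuum case,
\[
Y^{-2}\varpi=P\,d(\sinh\chi\sin t)-\sinh\chi\sin t\,dP=\sin t\,d\chi+(\sinh\chi\cosh\chi\cos t-\sinh^2\chi)\,dt .
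\]
By the first two equations of \eqref{e:red},
\[
Y^{-2}*\varpi=-N\sin t\,dt\wedge\star d\chi+\big(\cos t\,\dv_g(N\,d\chi)+2\Delta_gN\big)\vol_g=d\star(2\,dN+N\cos t\,d\chi).
\]
In the electromagnetic case $\varpi=-2\tanh^2(\chi/2)\,dt$. Hence $Y^{-2}\varpi=-\frac12\sinh^2\chi\,dt$, and
\[
Y^{-2}*\varpi=\frac{\sinh^2\chi}{2N}\,\vol_g=(\Delta_gN)\vol_g=d\star dN .
\]

\subsection{The high-frequency limit}\label{ss:43}

\begin{proof}[Proof of Proposition~\ref{p:shell}]
Given an admissible triple for $m$, define
\[
\chi_*(m\zeta)=m^{1/2}\chi(\zeta),\qquad f_*(m\zeta)=m^{-1/2}f(\zeta),
\]
and let $\mu_*$ be the image of $\mu$ under $\zeta\mapsto m\zeta$. This is a bijection onto the admissible triples for $m=1$. The average of $G(\zeta+2\pi ik/m)$ over $k=1,\dots,m$ is $G(m\zeta)/m$. Hence $\ell(x)=\ell_*(mx)/m$ and $\tl(\zeta)=\tl_*(m\zeta)/m$, and
\[
mQ=\int e^{(\ell_*+\tl_*)/m}f_*\sqrt m\,\sinh(\chi_*/\sqrt m).
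\]
Comparing power series and using $\tl_*\geq-\log2$, we find
\[
\big|e^{\tl_*/m}\sqrt m\sinh(\chi_*/\sqrt m)-\chi_*\big|\leq\frac1me^{|\tl_*|}|\sinh\chi_*|\leq\frac4me^{\tl_*}|\sinh\chi_*| .
\]
Lemma~\ref{l:est}(ii) therefore gives
\begin{equation}\label{e:hf}
mQ=\int e^{\ell_*/m}f_*\chi_*+O(m^{-1}),
\end{equation}
uniformly over admissible triples.

For a lower bound, fix a nonzero $\phi\in C_c^\infty(\R)$. Take $\chi_*=f_*=c\,\phi(x/L)\sin y$ with $L=m^{1/3}$, and choose $c$ and $\mu_*$ so that there is no defect and the mass is one. Then $\int f_*\chi_*=4\pi+O(L^{-2})$, and $\ell_*=O(L)$ on the support of $\chi_*$. Hence $mq\geq4\pi-Cm^{-2/3}$.

For an upper bound, \eqref{e:poinc} gives $\int f_*\chi_*\,dy\leq\frac12\int(f_*^2+|\nabla\chi_*|^2)\,dy$ on each circle. Applying \eqref{e:hf} to the maximizer, we obtain
\[
4\pi-Cm^{-2/3}\leq mq\leq4\pi\int e^{\ell}\,d\mu+Cm^{-1}.
\]
Since $a=q/4\pi$, $\ell\leq0$ and $\mu(Z)=1$, this proves the estimate for $a$. It also shows that
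\[
\int(1-e^\ell)\,d\mu=O(m^{-2/3}).
\]

Translate so that $\mu\{x<0\}=\frac12$. For $x\leq0$ we then have $\ell(x)\leq\ell(0)+x/2$. It follows that $1-e^{\ell(0)}$ and $\int_{x<0}(1-e^{x/2})\,d\mu$ are both $O(m^{-2/3})$. Since $-\ell(0)=\int x_+\,d\mu$, this gives the concentration estimate. Finally $\ell'(x)=\mu\{x'>x\}$, so $\ell\to\min(x,0)$ locally uniformly, while $\|\tl\|_{L^1(Z)}\leq m^{-2}\|G_0\|_{L^1(Z)}$.
\end{proof}

\end{document}
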